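# A Completeness Study on $N\times N$ Lax Pairs with Arbitrary Zero Terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hay classified the $2\times2$ discrete Lax pairs whose entries are separable or zero. We treat every size $N$, assuming that the compatibility condition is well posed and that each Lax matrix has a primitive zero pattern and a non-removable spectral parameter. Such a pair is a gauge fixing of an underdetermined pair, or else belongs to one of three explicit families. The first family contains Hay's three nonlinear systems with proper Lax pairs, the second exists for $N\ge3$, and the third only for $N=4$. Every member is well posed and extends to a system that is consistent around the cube.

## 1 Introduction

This paper continues the classification in [1, 2], where further background can be found. Hay considered the compatibility condition
$$\widehat LM=\overline ML \tag{1.1}$$
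for $2\times2$ matrices in which each entry is a function of the lattice variables $l,m$ times a function of the spectral variable $\nu$. The bar and the hat denote shifts in $l$ and $m$. Zero entries were admitted in [2], with the conclusion that every nontrivial, determined system comes from one of two equations, LMKdV$_2$ and LSG$_2$. Here we remove the restriction on the size.

The proofs in [1, 2] list the ways in which the entries of (1.1) can split into equations, which is not feasible for general $N$. We study instead the linear span of long products of Lax matrices. A dimension count forces the spectral terms to be rational. Their zeros and poles then define a sheaf of algebras on the Riemann sphere, and we classify these sheaves.

Section 2 states the results and Section 3 proves the classification, with two case analyses left to Appendix A. The converse is proved in Appendix B. Section 4 makes the comparison with earlier work, and Section 5 discusses the scope of the theorem.

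## 2 Results

Our first result consists of two systems that appear to be new. In both, $a=(a_{ij})$ and $b=(b_{ij})$ are matrices of dependent variables, $\lambda$ is the spectral parameter, and the $p$'s are distinct constants.

For the first system let $N\geq3$. Let $a$ vanish outside its diagonal, first row and first column, and let $b$ vanish outside its diagonal, second row and second column. The system is
$$\begin{gathered}\hat ab=\bar ba,\qquad \sum_j(p_2-p_j)\hat a_{1j}b_{j2}=(p_2-p_1)\bar b_{12}a_{22},\\ \sum_j(p_1-p_j)\bar b_{2j}a_{j1}=(p_1-p_2)\hat a_{21}b_{11}.\end{gathered}\tag{2.1}$$
To obtain $L$ and $M$, multiply $a_{i1}$ by $(\lambda-p_i)/(\lambda-p_1)$ and $b_{i2}$ by $(\lambda-p_i)/(\lambda-p_2)$.

For the second system, index rows and columns by $\Gamma=\mathbb Z_2\times\mathbb Z_2$, and let $a$ and $b$ have zero diagonals. The matrices $L_{ij}=a_{ij}\sqrt{\lambda-p_{i+j}}$ and $M_{ij}=b_{ij}\sqrt{\lambda-p_{i+j}}$ give
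$$\hat ab=\bar ba,\qquad \sum_{j\ne i}p_{i+j}\,(\hat a_{ij}b_{ji}-\bar b_{ij}a_{ji})=0\quad(i\in\Gamma).\tag{2.2}$$

Our main result is a completeness theorem, for which we need some definitions.

### 2.1 Definitions

Let $K$ be the field of meromorphic functions of $\nu$ on a connected domain, which we shrink when square roots are needed. A separable Lax matrix with spectral terms $A_{ij}\in K$, some possibly zero, is identified with the space $V=\{(a_{ij}A_{ij}):a_{ij}\in\mathbb C\}$. We write $V$ for $L$ and $W$ for $M$, and always assume that their generic elements are invertible.

A product of spaces means the linear span of the products. Let $D$ be the algebra of constant diagonal matrices. A space $X$ is *tiled* if $DXD=X$, that is, if it is the direct sum of its entries $X_{ij}$.

Two pairs are *equivalent* if they are related by scalar factors from $K$, simultaneous conjugation by a monomial matrix over $K$, and exchange of $V$ and $W$.

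- A Lax matrix is **proper** if it is primitive (some power $V^n$ has no zero entry) and is not equivalent to one with constant spectral terms.
- A pair is **well posed** if the invertible solutions $(\widehat L,M,\overline M,L)$ of (1.1) have an irreducible component $Z$ of dimension $\dim V+\dim W+N$ that projects dominantly onto each of the four pairs of adjacent edges. Thus generic data at any corner determine the square, up to finitely many choices and a diagonal gauge at the opposite corner. This is our precise meaning of "neither overdetermined nor underdetermined".
- A pair has **hidden gauge freedom** if some finite-dimensional algebra $\mathfrak g\supsetneq D$ of matrices over $K$ satisfies $\mathfrak gV=V\mathfrak g$, $\mathfrak gW=W\mathfrak g$, and $\mathfrak gV^rW^s=V^rW^s$ for some $r,s$.

In the last case the larger pair $(\mathfrak gV,\mathfrak gW)$ admits the gauge group $\mathfrak g^\times$, so it is underdetermined. Its transition matrices across an $r\times s$ rectangle span the same space as those of $(V,W)$.

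### 2.2 The three families

**Family I (staircases).** Represent the monomial $\lambda^nE_{ij}$, $0\le i,j<N$, by the positions $(i+kN,\,j+(n+k)N)$, $k\in\mathbb Z$. Cut $\mathbb Z$ into finite intervals, called blocks, and give each a sign, all with period $N$. Write $i\to_+j$ if $i=j$, or the block of $i$ precedes that of $j$, or they share a block of sign $+$. Define $i\to_-j$ likewise with "follows" and the sign $-$.

A *$\pm$region* is a nonempty proper subset $R\subset\mathbb Z^2$, invariant under the shift $(N,N)$, such that
$$i'\to_\pm i,\quad (i,j)\in R,\quad j\to_\pm j'\quad\Longrightarrow\quad (i',j')\in R.$$
It is *principal* if it equals $\{(i,j):\sigma(i)\to_\pm j\}$ for an automorphism $\sigma$ of $\to_\pm$ that commutes with the shift by $N$.

The terms of $L$ are the monomials in $R_+\cap R_-$, and those of $M$ are the monomials in $R'_+\cap R'_-$, with at most one in each entry. For each sign, one of $R_\pm,R'_\pm$ must be principal, and the other must be invariant under the corresponding $\sigma\times\sigma$.

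If all blocks are single points, this says that row $i$ of $L$ occupies the positions $f_+(i)\le j\le f_-(i)$, where $f_\pm$ are nondecreasing and $f_\pm(i+N)=f_\pm(i)+N$. The matrix $M$ has similar functions $f'_\pm$. For each sign, $f_\pm$ and $f'_\pm$ commute and one of them is a translation.

**Family II (bordered matrices).** Partition the indices into at least three nonempty classes $S_1,S_2,S_3,\dots$. Choose constants $p_i$ that coincide exactly within classes, and nonempty sets $I,J\subset S_1$ and $I',J'\subset S_2$.

The matrix $L$ has terms in all positions with $i\in I$ or $j\in J$, and its other terms lie in the blocks $S_k\times S_k$. The spectral term is $(\lambda-p_i)/(\lambda-p_j)$ if $j\in J$, and $1$ otherwise. The matrix $M$ is built in the same way from $I',J'$.

In each block $S_k\times S_k$, one matrix has the pattern of a permutation $\sigma_k$, and the pattern of the other is invariant under $\sigma_k\times\sigma_k$. For $k=1$ the permutation pattern belongs to $M$, and $\sigma_1$ preserves $I$ and $J$. For $k=2$ it belongs to $L$, and $\sigma_2$ preserves $I'$ and $J'$.

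**Family III (the Klein group, $N=4$).** Put $x_0=0$ and $x_h=\sqrt{\lambda-p_h}$ for $0\neq h\in\Gamma$. For $\gamma,\gamma'\in\Gamma$ take
$$L_{ij}=a_{ij}x_{i+j+\gamma},\qquad M_{ij}=b_{ij}x_{i+j+\gamma'}.$$
If $h\ne0$ and $\gamma,\gamma'\notin\{0,h\}$, one may also delete from $L$ a block $C\times C$, where $C$ is a coset of $\{0,h\}$. The same is allowed for $M$. If both matrices lose a block, the two values of $h$ must differ.

Systems (2.1) and (2.2) are the simplest members of families II and III.

**Theorem 1.** *Every well-posed pair of proper separable $N\times N$ Lax matrices is equivalent to a pair whose spectral terms are rational functions of one parameter $\lambda(\nu)$. Moreover, at least one of the following holds.*

*(a) The pair has hidden gauge freedom, with $\mathfrak gV=V+\mathfrak gL$ and $\mathfrak gW=W+\mathfrak gM$ for generic $L,M$.*

*(b) The pair is equivalent to a member of family I, II or III.*

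The equalities in (a) imply that generic elements of $\mathfrak gV$ and $\mathfrak gW$ can be moved into $V$ and $W$ by $\mathfrak g^\times$. In this sense the pair is a gauge fixing of an underdetermined one.

**Theorem 2.** *Every member of families I–III is well posed, and there is a third Lax matrix with which it forms a system consistent around the cube.*

## 3 Analysis of Lax pairs of arbitrary size

Throughout this section $(V,W)$ satisfies the hypotheses of Theorem 1. These are preserved by transposition and by exchanging $V$ and $W$, so every statement has mirror versions.

### 3.1 Products of Lax matrices

**Lemma 1.** *At a generic point of $Z$,*
$$VW=WV=VM+\widehat LW=WL+\overline MV=VM+WL=\widehat LW+\overline MV,\tag{3.1}$$
*and this space has dimension $\dim V+\dim W-N$.*

*Proof.* The two maps $(\widehat L,M)\mapsto\widehat LM$ and $(\overline M,L)\mapsto\overline ML$ have the same image closure $\Pi$, and both are smooth over a dense open subset of it. As $Z$ is a component of their fibre product, $\dim Z=2(\dim V+\dim W)-\dim\Pi$. Hence the generic tangent space of $\Pi$,
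$$T=VM+\widehat LW=WL+\overline MV,$$
has dimension $\dim V+\dim W-N$.

Over generic $(L,M)$ the solutions of the linear equation (1.1) form a vector bundle, and its rank must be $N$. So $VM+WL$ has the same dimension as $T$. It lies in $T$, and therefore equals $T$. Likewise $\widehat LW+\overline MV=T$.

These two expressions show that $DT=T$ and $TD=T$. Separability gives $DMD=W$, so $T\supset VDMD=VW$, and similarly $T\supset WV$. The reverse inclusions are clear. ∎

**Lemma 2.** *If $L$ is a product of $r$ generic elements of $V$, and $M$ a product of $s$ generic elements of $W$, then*
$$V^rW^s=V^rM+LW^s.\tag{3.2}$$
*The same holds for generic $L\in V^r$ and $M\in W^s$, and*
$$\dim V^rW^s\le\dim V^r+\dim W^s-N.\tag{3.3}$$

*Proof.* Place the factors on the top and left sides of an $r\times s$ rectangle, and fill it one square at a time. By dominance, every square can be taken generic in $Z$.

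For a subrectangle $R$ of size $r'\times s'$, possibly a segment, put $S(R)=\Phi'V^{r'}W^{s'}\Phi$. Here $\Phi$ is the transition matrix from the lower left corner of the whole rectangle to that of $R$, and $\Phi'$ is the one between the upper right corners. The space $S(R)$ increases with $R$.

By (3.1), $S$ of a unit square is the sum of $S$ over any two adjacent edges. Repeated use of the last two expressions in (3.1) gives, for every $R$,
$$S(R)=S(\text{top})+S(\text{right})=S(\text{bottom})+S(\text{left}).$$
Apply the second equality to a single column, and move its bottom edge upwards through the unit squares. This shows that $S$ of its right side lies in the sum of $S$ over its left side and its top edge. Induction on the columns gives $S=S(\text{top})+S(\text{left})$ for the whole rectangle, which is (3.2).

Condition (3.2) is open in $(L,M)$, and both summands contain $LDM$. This proves the remaining claims. ∎

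### 3.2 The spectral parameter

We use the linear Cauchy–Davenport and Vosper theorems [3, Theorems 2 and 33]. For nonzero finite-dimensional $\mathbb C$-subspaces $S,T\subset K$, one has $\dim ST\ge\dim S+\dim T-1$. If equality holds and both dimensions are at least two, then $S$ and $T$ have bases that are geometric progressions with a common ratio.

**Lemma 3.** *After an equivalence, all spectral terms lie in a field $\mathbb C(\lambda)$. For large $n$, the ratios within any one entry of $V^n$ or $W^n$ generate this field.*

*Proof.* Let $F_V$ be generated over $\mathbb C$ by all ratios of two elements of one entry of one power of $V$. It is finitely generated, being a subfield of $\mathbb C(A_{ij})$. By primitivity, each entry of a high enough power contains a multiple of any given entry of a lower one. So for large $n$ each entry of $V^n$ generates $F_V$ by itself.

Regard $A_{ij}$ as the weight of an edge $i\to j$. The weights of the closed walks of length $n$ at vertex 1 lie in one class $\kappa_n\in K^\times/F_V^\times$. Since $\kappa_{n+n'}=\kappa_n\kappa_{n'}$ and all large $n$ occur, $\kappa_n=\kappa^n$ for some $\kappa$. Divide $V$ by a representative of $\kappa$, and conjugate by the weights of chosen walks from 1 to each $i$. All spectral terms of $V$ then lie in $F_V$. Properness gives $F_V\ne\mathbb C$, and similarly $F_W\neq\mathbb C$.

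Take $n$ large and put $U=V^nW^n$. The $N^3$ integers
$$\dim U_{ik}-\dim (V^n)_{ij}-\dim (W^n)_{jk}+1$$
are nonnegative, and by (3.3) their sum is at most $N^3-N^2$. One of them is therefore zero. For that triple $U_{ik}=(V^n)_{ij}(W^n)_{jk}$, and Vosper's theorem gives $F_V=F_W=\mathbb C(\lambda)$.

The previous paragraph on walks also shows that $W_{jk}\subset\phi\,e_je_k^{-1}\mathbb C(\lambda)$ for some $\phi,e_j\in K^\times$. The entry $U_{ik}$ just found lies in one line over $\mathbb C(\lambda)$, and contains $(V^n)_{ij'}(W^n)_{j'k}$ for every $j'$. So all ratios $e_{j'}/e_j$ are rational in $\lambda$, and it remains to divide $W$ by $\phi$. ∎

### 3.3 Behaviour at one point

For $p\in\mathbb P^1$ let $O_p$ be the local ring, and let $\operatorname{ord}$ be the order of vanishing at $p$. Let $\mu_V$ be the least mean of $\operatorname{ord}A_{ij}$ around a directed cycle. In each entry of $V^n$ the least order is $n\mu_V+O(1)$. The lower bound follows by splitting a walk into cycles and a path, and the upper bound by repeating an optimal cycle.

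A generic $L\in V$ has $\operatorname{ord}\det L=N\mu_V+\delta_V$ with $\delta_V\ge0$. Call $V$ *regular* at $p$ if $\delta_V=0$.

**Lemma 4.** *At each point at least one of $V,W$ is regular.*

*Proof.* Let $L$ and $M$ be generic products of $n$ factors. The Smith normal form gives a row $\eta$ and a column $\xi$ over $O_p$, each with a unit component, such that
$$\operatorname{ord}\eta L\ge n(\mu_V+\delta_V/N),\qquad \operatorname{ord}M\xi\ge n(\mu_W+\delta_W/N).$$
By (3.2), every element of $\eta V^nW^n\xi$ has order at least $n(\mu_V+\mu_W)+n\min(\delta_V,\delta_W)/N-O(1)$. Since $V^nW^n$ is tiled, some element has order $n(\mu_V+\mu_W)+O(1)$. Let $n\to\infty$. ∎

An *order* at $p$ is a unital $O_p$-algebra of matrices that is a lattice of rank $N^2$. All our orders and bimodules are tiled lattices. A bimodule over an order $B_p$ is *principal* if it equals $B_pg=gB_p$ for a monomial matrix $g$. An element of it then *generates* it, on either side, exactly when its determinant has the same order as $\det g$.

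Suppose $W$ is regular at $p$. Choose a monomial $g\in W$ with $\operatorname{ord}\det g=N\mu_W$. Every cycle of $g$ has mean $\mu_W$. Hence some power $g^k$ is a scalar times a diagonal matrix of units, and commutes with all tiled lattices.

The sequences $O_pW^ng^{-n}$ and $g^{-n}O_pW^n$ are increasing and bounded, so they stabilize. Taking $k\mid n$ shows that they have the same limit $B_p^W$. Thus
$$O_pW^n=B^W_pg^n=g^nB^W_p\qquad(n\gg0).\tag{3.4}$$
It follows that $g$ normalizes $B_p^W$, and $W^nW^n=W^{2n}$ shows that $B_p^W$ is an order. Since $g\in W\subset B_p^Wg$, we have $B_p^WW=WB^W_p=B_p^Wg$. Finally, $VW^n=W^nV$ with $k\mid n$ gives $VB_p^W=B_p^WV$.

If $V$ is regular, define $B_p^V$ in the same way. If both are regular, the two orders commute, because $V^nW^n=W^nV^n$. Let $B_p$ be their product in that case, and otherwise the one that is defined. Put
$$P_p=B_pV=VB_p,\qquad Q_p=B_pW=WB_p.$$
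Outside a finite set $\Sigma\ni\infty$, all nonzero spectral terms are units and $B_p=P_p=Q_p=\mathrm{Mat}_N(O_p)$. We obtain sheaves $B,P,Q$ on $\mathbb P^1$ whose entries are line bundles, and
$$PQ=QP,\quad\text{and at each point one of }P,Q\text{ is principal.}\tag{3.5}$$

Call $L\in V^r$ and $M\in W^s$ *coprime* if at every point $L$ generates $P^r$ or $M$ generates $Q^s$. Generic pairs are coprime. Indeed, a generic $L$ generates at each point of $\Sigma$ where $V$ is regular, the same holds for $M$, and outside $\Sigma$ their determinants have no common zero.

### 3.4 Global sections

Put $\mathfrak g=H^0(B)$. Fix $n$ so large that Lemma 3 and (3.4) apply to all higher powers of $V$ and $W$.

**Lemma 5.** *We have $H^1(B)=0$. For every $r\ge1$ and generic $L\in V^r$,*
$$H^0(P^r)=V^r+\mathfrak gL=V^r+L\mathfrak g,$$
*and similarly for $W$.*

*Proof.* **Step 1: matrices with one pole.** Fix a generic $L\in V^n$. Let $\mathcal A$ be the algebra generated by $X=L^{-1}V^n$. It contains $D$, so it is tiled. Its entry $\mathcal A_{ii}$ contains a nonzero multiple of an entry of $V^n$, and so has fraction field $\mathbb C(\lambda)$. Consequently $\mathcal A_{ii}$ separates a generic point $q$ from every other point at which its elements are regular.

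The pairs $(M,q)$ with $M\in W^n$, $q\notin\Sigma$ and $\det M(q)=0$ form an irreducible variety of dimension $\dim W^n$. It contains a pair with $M$ diagonal and invertible, so it dominates $W^n$. Hence for generic $M$ the determinant has a simple zero at such a generic point $q$, and the left null vector $\eta$ of $M(q)$ has no zero component.

Put $Y=W^nM^{-1}$, so that (3.2) reads $XY=X+Y$. Consider the image of $Y$ in the sections of the torsion sheaf $Q^nM^{-1}/B$. By coprimality, $X\subset B_p$ at every point of its support. The image is therefore stable under left multiplication by $\mathcal A$.

Take an element of $Y$ that is supported in row $i$ and has a pole at $q$. Multiply its image by an element of $\mathcal A_{ii}$ that is nonzero at $q$ and vanishes to high order on the rest of the support. We obtain $y^{(i)}\in Y$, supported in row $i$, which lies in $B_p$ for all $p\ne q$ and has a simple pole at $q$ with residue proportional to $\eta$.

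Its $(i,j)$ entry is a nonzero section of $B_{ij}(q)$. Thus $\deg B_{ij}\ge-1$, and $H^1(B)=0$. Its $(i,i)$ entry is a nonconstant linear function of $z=1/(\lambda-q)$.

**Step 2: surjectivity.** Now take generic $L\in V^r$ and $M\in W^n$, and put $X'=M^{-1}W^n$ and $Y'=V^rL^{-1}$. Again $X'Y'=X'+Y'$, so the image of $Y'$ in the sections of $\mathcal T=P^rL^{-1}/B$ is stable under the algebra generated by $X'$.

By the transpose of Step 1, this algebra contains the scalars $\mathbb C[z]$, where $q$ is a zero of $\det M$ and hence lies outside the support of $\mathcal T$. So the image is a direct sum of $O_p$-submodules of the stalks $\mathcal T_p$.

At a point of the support, either $p\notin\Sigma$ or $V$ is not regular. In both cases $O_pX'=B_p^W=B_p$. As $Y'$ generates $\mathcal T_p$ over $B_p$, the image is everything. This gives $H^0(P^r)=V^r+\mathfrak gL$, and the other claims follow by symmetry. ∎

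In particular, $\mathfrak gV=V\mathfrak g=H^0(P)$ and $\mathfrak gW=W\mathfrak g=H^0(Q)$.

**Lemma 6.** *For some $r,s$ we have $\mathfrak gV^rW^s=V^rW^s$.*

*Proof.* For coprime $L,M$, the maps $x\mapsto(Lx,-xM)$ and $(v,w)\mapsto vM+Lw$ give a sequence
$$0\to B\to P^r\oplus Q^s\to P^rQ^s\to0.\tag{3.6}$$
It is exact, because at each point one of $L,M$ is a generator. By Lemma 5, $H^0(P^rQ^s)=V^rW^s\mathfrak g$.

Put $U_k=V^nW^{kn}$ and take a generic $M\in W^n$. Since $W^n\mathfrak g=W^n+\mathfrak gM$, right multiplication by $M$ maps $U_k\mathfrak g/U_k$ onto $U_{k+1}\mathfrak g/U_{k+1}$. The dimensions cannot decrease forever, so for large $k$ this map is injective.

Let $f\in(U_k)_{ij}$ vanish at the point $q$ of Step 1. Then $u=fE_{ij}y^{(j)}$ is a section of $P^nQ^{kn}$, and $uM\in U_{k+1}$. Injectivity gives $u\in U_k$, and so $zf\in(U_k)_{ij}$.

Choose $f_0\in(U_k)_{ij}$ with the greatest order $d$ at $q$. Then $f_0,zf_0,\dots,z^df_0$ all lie in this entry and form a basis of it. The entry is therefore the full space of sections of the line bundle it generates. By (3.4), that line bundle is $(P^nQ^{kn})_{ij}$. Hence $U_k=U_k\mathfrak g$. ∎

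If $\mathfrak g\ne D$, Lemmas 5 and 6 give alternative (a) of Theorem 1. From now on let $\mathfrak g=D$. Then
$$\deg B_{ij}=-1\quad(i\ne j),\qquad V=H^0(P),\qquad W=H^0(Q).\tag{3.7}$$

### 3.5 The possible orders

Write $(B_p)_{ij}=\{f:\operatorname{ord}_pf\ge m^p_{ij}\}$. For $i\neq j$ we have $\sum_pm^p_{ij}=1$, so
$$c(i,j)=\sum_p(m^p_{ij}+m^p_{ji})\,p$$
is an effective divisor of degree two. Since $B$ is an algebra, $c(i,k)\le c(i,j)+c(j,k)$.

Call a point *special* if it occurs in some $c(i,j)$. At any other point, $B_p$ is diagonally conjugate to $\mathrm{Mat}_N(O_p)$ and its bimodules are its scalar multiples. A *labelling* of a set of indices assigns points $p_i$ with $c(i,j)=p_i+p_j$.

**Lemma 7.** *Suppose there are at least three special points. Then either the whole index set has a labelling, or $N=4$ and the indices can be identified with $\Gamma$ so that $c(i,j)=\sum_{h\ne0,\,i+j}p_h$ for three distinct points $p_h$.*

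*Proof.* First suppose that a special point $s$ occurs in no divisor of a set $E$ of at least two indices. By the triangle inequality, some index $x$ has $s$ in every $c(i,x)$, $i\in E$, with the same multiplicity. This multiplicity must be one. Writing $c(i,x)=s+p_i$ then gives a labelling of $E$.

A triangle has a labelling if every point has even total multiplicity on its three sides. Otherwise two points $p,q$ have odd totals. Each such total is at least three, so all sides equal $p+q$. The triangle then misses a special point, and has a labelling after all. So every triangle has a labelling, which is unique. In particular, any two sides of a triangle share a point.

If the label of each index is independent of the triangle, we are done. Otherwise, two triangles $ijk$ and $ijl$ give $i$ different labels $p\ne q$. Then, for some points $t,t'$,
$$c(i,j)=p+q,\quad c(i,k)=p+t,\quad c(j,k)=q+t,\quad c(i,l)=q+t',\quad c(j,l)=p+t'.$$
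The sides $ik,il$ share a point, and so do $jk,jl$. This forces $t=t'$, and the triangle inequality gives $c(k,l)=p+q$.

These four indices have no labelling, so their divisors contain every special point. Thus $p,q,t$ are distinct and are the only special points.

For a fifth index $x$, the divisor $c(x,i)$ would meet each of $p+q$, $p+t$ and $q+t$. It would therefore equal one of them, say $c(i,j)$. The labelling of $xij$ would give $c(x,j)=2p$ or $2q$, which misses $c(j,k)$ or $c(j,l)$. Hence $N=4$. ∎

Appendix A shows that the two cases of Lemma 7 give families II and III.

Suppose finally that there are at most two special points, and place them among $0,\infty$. After an equivalence, $B$, $P$ and $Q$ equal $\mathrm{Mat}_N(O_p)$ at all other points. Each monomial $\lambda^nE_{ij}$ other than $E_{ii}$ lies in exactly one of $B_0$ and $B_\infty$. Colour its positions in $\mathbb Z^2$ by $+$ or $-$ accordingly.

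Each colour is a transitive relation. If $(x,y)$ and $(y,x)$ have the same colour, then $x$ and $y$ are related in the same way to every third integer. So $\mathbb Z$ splits into blocks of one colour each, and the colour $+$ orders the blocks linearly. Since $(x,y)$ is $+$ for $y-x\gg0$ and $-$ for $y-x\ll0$, we can renumber $\mathbb Z$, compatibly with the shift by $N$, so that the blocks are consecutive intervals. This renumbering is a monomial conjugation.

The bimodules at $0$ and $\infty$ are now the $\pm$regions. A bimodule commutes with a principal bimodule $B_pg$ exactly when $g$ normalizes it. Thus (3.5) and (3.7) describe family I, which completes the proof of Theorem 1.

## 4 Relationship with known results

### 4.1 The case $N=2$

**Corollary.** *Up to equivalence, the well-posed pairs of proper separable $2\times2$ matrices are those of LMKdV$_2$, LSG$_2$ and the third order system of [2].*

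*Proof.* Consider family I first. If a block has size two, one of the matrices is principal at both points. Separability then makes it monomial, and so not primitive. Hence the blocks are single points.

Each of $f_\pm,f'_\pm$ is either a translation or takes one value per period. In the second case it commutes only with even translations. If neither of $f_\pm$ is a translation, $M$ is therefore monomial, which is excluded.

If both matrices are full, all four maps are translations. We get LMKdV$_2$ or LSG$_2$ according as $f_+-f'_+$ is even or odd. If $L$ has a zero, we may assume that $f_+$ is not a translation. Primitivity makes $f_-$ an odd translation, and then $f'_+$ is an even and $f'_-$ an odd translation. This is the pair of [2].

If instead $\mathfrak g\ne D$, then $\deg c(1,2)\le1$. So there is at most one special point, and one bimodule, say $Q$, is principal everywhere. Let $2k$ be the length of $Q/BM$, where $k$ counts zeros of the determinant. Lemma 5 gives $2k\le\dim W-2$, and properness gives $k\ge1$. Thus $k=1$ and $W$ is full.

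This requires a special point, which we place at $\infty$, and up to a scalar $Q$ is the inverse of the radical there. Since $P$ commutes with it, $P$ is also principal, and the same argument applies to $P$. Both matrices then have three constant spectral terms and a corner term linear in $\lambda$. The two corner terms are proportional, since otherwise $\dim VW=7$, contrary to Lemma 1. This is LMKdV$_2$ again. ∎

### 4.2 Larger matrices

Parts of family I are known. The coprime $\mathbb Z_N$-graded pairs of Fordy and Xenitidis [4] have its spectral terms, with translations $f_\pm$ and $f_-=f_++1$. Their classification starts from that form of the matrices. Related hierarchies are given in [5, 6], and Izosimov [7] studies refactorization of periodic difference operators supported on arithmetic progressions. In Theorem 1 no form of spectral dependence is assumed.

The pairs for (2.1) and (2.2) are not equivalent to members of family I. The ratio of the weights of two closed walks of equal length is an invariant, up to a constant factor. In family I all such ratios are powers of one function. For (2.1) and (2.2) they include two multiplicatively independent functions, $(\lambda-p_2)/(\lambda-p_1)$ and $(\lambda-p_3)/(\lambda-p_1)$.

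These two pairs also have no hidden gauge freedom. The exponents in Appendix A show that $P^2$ and $Q^2$ are principal everywhere. If an algebra stabilizes $V^rW^s$, we may take $r$ and $s$ even. By (B.1) and its mirror version the algebra stabilizes $P^rQ^s$, so it lies in $H^0(B)=D$. Families II and III are therefore both needed in Theorem 1.

The square roots in (2.2) are the elliptic spectral terms familiar from the $2\times2$ Lax matrices of the Landau–Lifshitz equation and its lattice versions [8]. The arrow shape in (2.1) is familiar from the linear problem of quadrilateral lattices [9]. Our notion of hidden gauge freedom is close in spirit to the tests for fake Lax pairs of Butler and Hay [10], although we do not claim that the pairs in (a) are fake.

Several ideas in the proof have earlier sources. The alternative between a large stabilizer and a rigid structure is modelled on the linear Kneser theorem [11]. Formula (3.4) is an instance of the eventual periodicity of min-plus matrix powers [12]. Orders with cohomology conditions like (3.7) appear in Polishchuk's work on the Yang–Baxter equation [13]. Refactorization by exchanging zeros, used in Appendix B, goes back to Moser and Veselov [14].

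## 5 Discussion

For $N=2$, every proper well-posed pair can be written with powers of a single spectral parameter. Theorem 1 shows that this fails for $N\ge3$, and that apart from gauge fixings it fails only through families II and III. By Theorem 2 the whole list, including the third order system of [2], has a consistent extension to three dimensions. System (2.2) is consistent with copies of itself. System (2.1) is one face of a consistent system on $\mathbb Z^N$, with one arrow for each index.

The theorem has two limits. It does not treat matrices that are not proper, such as the triangular ones behind the linearizable systems of [2]. In case (a) it identifies the underlying underdetermined pair as $(H^0(P),H^0(Q))$, but it does not list the gauge conditions that make this pair separable.

## Appendix A. Orders with at least three special points

We take $\infty$ to be non-special, and write $(P_p)_{ij}=\{f:\operatorname{ord}_pf\ge v^p_{ij}\}$. Since $P\supset BL$ with torsion quotient, $H^1(P)=0$. Together with separability this gives
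$$\deg P_{ij}=-\sum_pv^p_{ij}\in\{-1,0\}.$$
Degree $-1$ gives a zero entry. Degree $0$ gives the spectral term $\prod_{p\neq\infty}(\lambda-p)^{v^p_{ij}}$.

Below we normalize $B$ by a diagonal conjugation at each point. These conjugations come from a global one, because the old and the new exponents both satisfy $\sum_pm^p_{ij}=1$.

### A.1 A labelling exists

At a special point $p$ let $S=\{i:p_i=p\}$, and choose $o\notin S$. Normalize $m^p_{oi}=0$ for all $i$. The triangle inequalities then give, for $i\neq j$, $m^p_{ij}=1$ if $i\in S$ and $m^p_{ij}=0$ otherwise.

Multiply $P$ by a scalar so that $v^p_{oo}=0$ at each special point, $v^p=0$ at the other finite points, and $v^\infty=-d$. The bimodule conditions at $p$ say the following. All rows outside $S$ agree, and so do all columns outside $S$. For $i,j\in S$,
$$v^p_{io}=\alpha_i\in\{0,1\},\qquad -v^p_{oj}=\beta_j\in\{0,1\},\qquad v^p_{ij}\in[-\beta_j,1-\beta_j]\cap[\alpha_i-1,\alpha_i].\tag{A.1}$$
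For $i,j$ in different classes, $\deg P_{ij}=d-\alpha_i+\beta_j$.

The complement of $S$ has at least two elements, and its pairs are the only ones with $m^p_{ij}+m^p_{ji}=0$. So a monomial matrix normalizing $B_p$ preserves $S$, and the principal bimodules are those generated by permutations $\sigma$ of $S$. They have $\alpha=1$ and $\beta=0$ on $S$, and within $S\times S$ they have $v^p_{ij}=0$ exactly for $j=\sigma(i)$.

By (3.5) we may assume that $P$ is principal at some class $S$. The entry $(i,\sigma(i))$ has degree $d$, so $d\le0$. Primitivity requires nonzero entries leading out of $S$ and into $S$. Hence $d=0$, and the sets $I=\{i:\alpha_i=0\}$ and $J=\{j:\beta_j=1\}$ are nonempty.

An entry in $I\times J$ would have degree 1 unless its indices share a class and $v^p_{ij}=0$. So $I\cup J$ lies in one class $S_1$. Formula (A.1) now gives exactly the matrices $L$ of family II.

Since $P$ is not principal at $S_1$, the bimodule $Q$ is. The same argument therefore applies to $Q$, and gives a class $S_2\ne S_1$. Condition (3.5) becomes the stated condition on the permutations $\sigma_k$.

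### A.2 The exceptional case

For $h\ne0$ let $\chi_h$ be the character of $\Gamma$ with kernel $\{0,h\}$. Using the square roots $x_h$ in the conjugation, we arrange that $m^{p_h}_{ij}=(1-\chi_h(i+j))/4$.

The exponent $v^{p_h}_{ij}$ depends only on $\chi_h(i)$ and $\chi_h(j)$, and changes by $\pm\frac12$ when either sign changes. Hence $v^{p_h}=\text{const}-\varphi_h/4$, where
$$\varphi_h=\pm\chi_h(i+j)\qquad\text{or}\qquad\varphi_h=\pm\chi_h(i)\pm\chi_h(j).$$
The first kind is principal and the second is not. The degree condition says that the values of $\varphi=\sum_h\varphi_h$ differ by at most 4. There are four cases.

**Case 1. Three principal points.** If the product of the three signs is $+1$, the matrix is monomial and so not primitive. Otherwise $\varphi_h=-\chi_h(i+j+\gamma)$ for some $\gamma$. The spectral terms are then $x_{i+j+\gamma}$, up to a common factor.

**Case 2. Only $p_h$ is non-principal.** The other two terms have the form $-\chi_{h'}(i+j+\gamma)$ for a unique $\gamma$. Their sum is $-2$ when $i+j+\gamma=0$, is $2$ when $i+j+\gamma=h$, and vanishes elsewhere. So $\varphi_h$ must vanish at the first two kinds of position, since otherwise $\varphi$ would take both values $\pm4$.

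The result is the matrix of Case 1 with the terms $x_{h'}$, $h'\ne h$, deleted from the rows of one coset $C$ of $\{0,h\}$. If $\gamma\in\{0,h\}$, this matrix is block triangular. Thus $\gamma\notin\{0,h\}$, and the deleted block is $C\times C$.

**Case 3. Only $p_h$ is principal.** The other two terms sum to $4$ at some $(i,j)$ and to $-4$ at $(i+h,j+h)$. The term $\varphi_h$ is the same at both positions, so this case is impossible.

**Case 4. No principal point.** Now $\varphi$ is a function of $i$ plus a function of $j$, and each of these varies by 4. This is also impossible.

It remains to impose (3.5). Two principal bimodules always commute. A non-principal one commutes with $\varphi_h=\chi_h(i+j)$, but not with $\varphi_h=-\chi_h(i+j)$, whose generator reverses both signs. So deleting a block of $L$ along $h$ requires that $\gamma'\notin\{0,h\}$ and that $M$ loses no block along the same $h$. This is family III.

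## Appendix B. Well-posedness and consistency

Section 3.5 and Appendix A represent every member of families I–III in the form (3.7), with bimodules satisfying (3.5). We use only these two properties, and not separability. As before, $\Sigma$ is a finite set outside which $B=P=Q=\mathrm{Mat}_N(O_p)$.

Let $R$ be $P$, $Q$ or $PQ$, and let $u\in H^0(R)$ be invertible. Since $H^1(B)=0$,
$$H^0(R)\longrightarrow H^0(R/Bu)\quad\text{is onto.}\tag{B.1}$$

**Step 1. A generic $u$ generates $R$ at any given point where $R$ is principal.** Identify $R_p$ with $B_p$, and project to a simple quotient of $B_p$, which is a full matrix algebra over $\mathbb C$. A generic $u$ has maximal rank in the image of $H^0(R)$. Every element of that image therefore maps $\ker u$ into $\operatorname{im}u$, and so does every element of $B_pu$. By (B.1), all matrices do so. Hence $u$ is invertible in every simple quotient, and so in $B_p$.

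**Step 2. For generic $u$, the zeros of $\det u$ outside $\Sigma$ are simple.** By (B.1), the map $(u,q)\mapsto u(q)$ is transverse to every stratum of matrices of fixed rank. So is the curve $q\mapsto u(q)$ for generic $u$, which gives the claim.

**Step 3. The variety $\mathcal C$ of generic $u$ with an ordering of these zeros is irreducible.** Let $q_k$ be the zeros and $\xi_k$ the null vectors. By (B.1), the linear conditions $v(q_k)\xi_k=0$ on $v\in H^0(R)$ are independent. So $\mathcal C$ is open in a vector bundle over an open subset of a power of $\mathbb P^1\times\mathbb P^{N-1}$.

**Step 4. One square.** Sequence (3.6) shows that $\dim H^0(PQ)=\dim V+\dim W-N$, and that both multiplication maps into $H^0(PQ)$ are dominant. Take $R=PQ$. The points $u=\widehat LM$ with generic factors and with the zeros of $\det\widehat L$ listed first form a dense constructible subset of $\mathcal C$. So do the points $u=\overline ML$ with the zeros of $\det L$ listed first.

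The intersection of these subsets gives solutions of (1.1) in which opposite edges have the same zeros outside $\Sigma$. By Steps 1 and 2, at every point either $L$ and $\widehat L$ both generate, or $M$ and $\overline M$ both generate. Including the gauges at the two middle vertices, these solutions form a family of dimension $\dim V+\dim W+N$.

For such a solution, consider the four maps $P\oplus Q\to PQ$ that send $(v,w)$ to
$$vM+\widehat Lw,\qquad wL+\overline Mv,\qquad vM-wL,\qquad \widehat Lw-\overline Mv.$$
As in (3.6), each is onto, with kernel isomorphic to $B$. Each is therefore onto on global sections. Up to sign, these maps are the derivatives of $\widehat LM-\overline ML$ with respect to the four pairs of adjacent edges.

By the implicit function theorem, the solution set is smooth of dimension $\dim V+\dim W+N$ at these solutions, and all four projections are submersions. Taking $Z$ to be a component in which these solutions are dense proves well-posedness. Given generic $L$ and $M$, equation (1.1) is linear, so its solution is unique up to the diagonal gauge.

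**Step 5. The cube.** Let $P_1,P_2,P_3$ satisfy (3.5) in pairs. For Theorem 2 take $P$, $Q$ and $B\otimes O(1)$. The last is principal everywhere, commutes with every bimodule, and has invertible diagonal sections.

Place generic $L_k\in H^0(P_k)$ on the three edges at the origin, and solve the three adjacent faces. Each of the three remaining faces then gives a transition matrix $u$ from the origin to the opposite vertex.

At any point $p$ at least two of the $L_k$ generate, say $L_2$ and $L_3$, and so do all edges parallel to them. Each of the three matrices $u$ can be written as a product along a path that starts with $L_1$. Hence in all three cases
$$B_pu=(P_2P_3)_pL_1.$$
The three matrices thus generate the same sheaf $Bu$, so they differ by invertible elements of $H^0(B)=D$. They agree up to the gauge at the final vertex, and Theorem 2 is proved. ∎
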